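\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\hb}{\bar h}
\newcommand{\zb}{\bar z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\title{The spinning modular bootstrap near central charge four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal bound of the modular bootstrap with spin on an interval of central charges. For all $c$ sufficiently close to $4$, every unitary modular invariant spectrum contains a scalar of positive dimension at most $(c+2)/6$, and the extremal spectrum is unique. This proves a formula of Collier, Lin, Wang and Yin near the right end of its conjectured range $1\le c\le4$, as well as the existence of the kink that they observed at $c=4$. We also show that the unitary minimal models of large index maximize the scalar gap in an operator product expansion among conformal field theories of bounded central charge.
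\end{abstract}
\maketitle

\section{Introduction}
Let $\HH$ be the upper half-plane, write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$, and let
\[X=\{(h,\hb)\in[0,\infty)^2 : h-\hb\in\ZZ\}.\]
A point of $X$ has \emph{dimension} $\Delta=h+\hb$ and \emph{spin} $\ell=h-\hb$, and it is a \emph{scalar} if $\ell=0$. Given $c,d\in\RR$ and a signed measure $\mu$ on $X$ with $\int e^{-t\Delta}d|\mu|<\infty$ for all $t>0$, we define a holomorphic function on $\HH\times\HH$ by
\begin{equation}\label{eq:Z}
Z_\mu(\tau,\sigma)=\omega(\tau)\omega(\sigma)\int_X e(h\tau+\hb\sigma)\,d\mu,
\qquad \omega(\tau)=q^{-c/24}\prod_{n\ge1}(1-q^n)^{-d}.
\end{equation}
We call $\mu$ a \emph{spectrum of type $(c,d)$} if it is nonnegative, has mass $1$ at the origin, and satisfies
\begin{equation}\label{eq:S}
Z_\mu(-1/\tau,-1/\sigma)=Z_\mu(\tau,\sigma).
\end{equation}
The states of a compact unitary conformal field theory (CFT) with left and right central charge $c$ form a spectrum of type $(c,0)$. To count only Virasoro primaries, one takes $d=1$ and
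\begin{equation}\label{eq:vir}
\mu=\delta_{(0,0)}-\delta_{(1,0)}-\delta_{(0,1)}+\delta_{(1,1)}+\rho .
\end{equation}
We call $\rho$ a \emph{Virasoro spectrum} if it is nonnegative, has no mass at the origin, and \eqref{eq:S} holds. Let $\Delta_1(c)$ be the supremum, over all Virasoro spectra, of the least dimension in the support of $\rho$. Let $\Delta_0(c)$ be the supremum of the least scalar dimension.

Hellerman~\cite{He} showed that $\Delta_1(c)<c/6+0.474$ for $c>1$, and this was improved numerically by Friedan and Keller~\cite{FK}. Both papers use \eqref{eq:S} only on the diagonal $\tau=\sigma$, which does not see the spin. Using the full equation, Collier, Lin, Wang and Yin~\cite[(2.24)]{CLWY} found with high numerical precision that
\begin{equation}\label{eq:conj}
\Delta_1(c)=\frac{c+2}{6},\qquad 1\le c\le 4 .
\end{equation}
They also observed that $\Delta_1$ has a kink at $c=4$, while $\Delta_0$ does not. Hartman, Maz\'a\v c and Rastelli~\cite{HMR} obtained the bound $c/8+1/2$ for $1<c\le4$, which agrees with \eqref{eq:conj} only at $c=4$. A sharp bound at $c=1$ was proved by Afkhami-Jeddi, Cohn, Hartman and Tajdini~\cite{ACHT}. To our knowledge, \eqref{eq:conj} has not been proved for any $c$ strictly between $1$ and $4$.

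Our aim is to prove \eqref{eq:conj} on an interval with right endpoint $4$. We do not reach the whole range $[1,4]$, and our argument gives no numerical value for the length of the interval.

The extremal spectrum comes from the differential equation of Mathur, Mukhi and Sen~\cite{MMS},
\begin{equation}\label{eq:mms}
\chi''-\frac{E_2}{6}\,\chi'-\frac{c(c+4)}{576}\,E_4\,\chi=0,\qquad {}'=q\frac{d}{dq},
\end{equation}
where $E_2$ and $E_4$ are the Eisenstein series. Put $\kappa=(c+2)/12$. For $c$ near $4$ the equation has solutions $\chi_j=q^{j\kappa-c/24}(1+O(q))$, $j=0,1$, and for a suitable $\nu(c)>0$ the function
\[Z_c(\tau,\sigma)=\chi_0(\tau)\chi_0(\sigma)+\nu(c)\,\chi_1(\tau)\chi_1(\sigma)\]
satisfies \eqref{eq:S}. Its first nontrivial scalar has dimension $2\kappa=(c+2)/6$. That this family saturates the numerical bound is noted in~\cite{Num}.

\begin{theorem}\label{thm:main}
For every $d\in\RR$ there exists $\delta>0$ with the following property. If $|c-4|<\delta$ and $\mu$ is a spectrum of type $(c,d)$ that gives no mass to the scalars with $0<\Delta<(c+2)/6$, then $Z_\mu=Z_c$.
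\end{theorem}

A spectrum of type $(c,d)$ can be rewritten as one of type $(c,d')$ for any $d'<d$, by expanding part of the product in \eqref{eq:Z}. This adds mass only at points with $\max(h,\hb)\ge1$, so the scalars with $\Delta<2$ are unchanged. In the same way a Virasoro spectrum gives a spectrum of type $(c,0)$, and in a CFT every scalar state with $\Delta<2$ is primary. Hence we have the following.

\begin{corollary}
Every compact unitary CFT whose central charge $c$ is sufficiently close to $4$ has a scalar primary of dimension $0<\Delta\le(c+2)/6$.
\end{corollary}

The same bound follows for type $(c,c)$, which is the problem studied in~\cite{ACHT}. The next theorem says that for Virasoro spectra it cannot be improved.

\begin{theorem}\label{thm:gap}
There exists $\delta>0$ such that $\Delta_0(c)=(c+2)/6$ for $|c-4|<\delta$, and $\Delta_1(c)=(c+2)/6$ for $4-\delta<c\le4$. Moreover,
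\[\limsup_{c\downarrow4}\frac{\Delta_1(c)-1}{c-4}\le\frac4{31}<\frac16,\]
so that $\Delta_1$ is not differentiable at $c=4$.
\end{theorem}

Theorem~\ref{thm:main} applies to four-point functions as well, and there the bound is attained by infinitely many CFTs. The precise statement is given in Section~\ref{sec:four}.

Sharp bounds of this kind are usually proved by constructing an auxiliary function with double zeros on the extremal spectrum. We construct no such function for $c\ne4$. Instead we study the difference $F$ between $Z_\mu$ and a multiple of $Z_c$. The conformal weights of $Z_c$ are zeros of
\begin{equation}\label{eq:p}
p(h)=2\cos\pi(2h-\kappa)-2\cos\pi\kappa=-4\sin(\pi h)\sin\pi(h-\kappa),
\end{equation}
so the measure $p(h)^2\mu$ records how far $\mu$ is from being extremal. One of Viazovska's functions from the sphere packing problem~\cite{Vi}, which is the auxiliary function for $c=4$ by~\cite{HMR}, shows that this measure is smaller than $F$ by a factor $O(|c-4|)$. We then show that a normalized sequence of counterexamples has a nonzero limit as $c\to4$, and that no such limit can exist.

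To encode a condition on nodes as a difference equation on $\HH$, and to combine it with the inversion $\tau\mapsto-1/\tau$, is a technique from Fourier interpolation; see~\cite{RaV} for simple nodes and~\cite{CKMRV} for double nodes. The double discontinuity of~\cite{CH} is a similar operator. In our setting there are two variables, and this makes the same difference equation hold at every cusp. The equation has order four, and compactness comes from the finite rank of the quartic Hecke algebra of the three-strand braid group, which is a theorem of Chavli~\cite{Ch}. We prove the easy special case that we need.

Section~\ref{sec:group} contains the facts about the modular group that we use, and Section~\ref{sec:family} treats the function $Z_c$. We estimate $F$ near the cusps in Section~\ref{sec:growth} and apply Viazovska's function in Section~\ref{sec:sum}. The possible limits are classified in Section~\ref{sec:linear}. Theorems~\ref{thm:main} and~\ref{thm:gap} are proved in Section~\ref{sec:proof}.

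\section{The modular group}\label{sec:group}

\subsection{Invariant functions of two variables}
The group $\Gamma=\operatorname{PSL}_2(\ZZ)$ contains
\[T\tau=\tau+1,\qquad S\tau=-1/\tau,\qquad U\tau=STS\tau=\tau/(1-\tau).\]
Let $\gamma\mapsto\gamma^*$ be the automorphism that changes the signs of the off-diagonal entries, so that $T^*=T^{-1}$, $S^*=S$ and $U^*=U^{-1}$. We call a function $F$ on $\HH\times\HH$ \emph{invariant} if $F(\gamma\tau,\gamma^*\sigma)=F(\tau,\sigma)$ for all $\gamma\in\Gamma$. Since spins are integers, every $Z_\mu$ that satisfies \eqref{eq:S} is invariant. For invariant $F$ we have
\begin{equation}\label{eq:move}
F(\gamma\tau,\sigma)=F(\tau,(\gamma^*)^{-1}\sigma).
\end{equation}

We let the group algebra act on the first variable, $(F|\gamma)(\tau,\sigma)=F(\gamma\tau,\sigma)$, and we put
\[u=e(-\tfrac1{12})\,T+e(\tfrac1{12})\,T^{-1},\qquad C=2\cos\pi\kappa .\]
As $c/24=\kappa/2-1/12$, the operator $u$ multiplies the integrand in \eqref{eq:Z} by $2\cos\pi(2h-\kappa)$. Thus $u-C$ multiplies it by $p(h)=p(\hb)$. Note that $u$ does not depend on $c$, and that $C=O(|c-4|)$.

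\begin{lemma}\label{lem:algebra}
Regard $C$ as an indeterminate. The quotient of $\CC[C][\Gamma]$ by the two-sided ideal generated by $(u-C)^2$ is spanned over $\CC[C]$ by the finite set
\[\Sigma=\{T^aU^bT^{a'} : 0\le a,a'\le3,\ 0\le b\le2\}.\]
\end{lemma}
\begin{proof}
Let $A$ be the span of the powers of $T$ in the quotient. The extreme coefficients of $(u-C)^2$ are units, so any four consecutive powers of $T$ span $A$. The same holds for the powers of the conjugate element $U$. Multiplying matrices, one checks that in $\Gamma$
\[U^{-1}=T^2UT^2,\quad UTU=TUT,\quad UT^2U=T^{-2},\quad UT^3U=T^{-1}UT^{-1}.\]
Let $M=A+AUA+AU^2A$. By the first identity $M$ contains $U^{-1},1,U,U^2$, and hence all powers of $U$. The other three identities give $UAU\subset M$. For $a=0,1,2,3$ the element $UT^aU^2$ equals
\[U^3,\qquad T^2UT,\qquad T^{-2}U,\qquad T^{-1}(UT^{-1}U),\]
respectively, so $UAU^2\subset M$ as well. Therefore $M$ is stable under left multiplication by $T^{\pm1}$ and $U^{\pm1}$. Since $1\in M$, it is the whole quotient.
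\end{proof}

\subsection{Modular forms}
We use the Dedekind function $\eta$, the Jacobi theta constants $\theta_2,\theta_3,\theta_4$, and $\lambda=\theta_2^4/\theta_3^4=16q^{1/2}+\cdots$. They satisfy $\theta_3^4=\theta_2^4+\theta_4^4$ and
\begin{equation}\label{eq:eta}
\theta_3^{12}\lambda(1-\lambda)=16\,\eta^{12}.
\end{equation}
Let $\St=\{w\in\HH : |\Re w|\le2,\ \Im w\ge1\}$. For $w\in\St$ we have $\Im Sw=1/s$ with $\Im w\le s\le\Im w+4$. Since $|\eta(Sw)|=|w|^{1/2}|\eta(w)|$ and $\omega=q^{(d-c)/24}\eta^{-d}$, it follows that
\begin{equation}\label{eq:omega}
|\eta(Sw)|\asymp\eta(i/s)\asymp s^{1/2}e^{-\pi s/12},\qquad |\omega(Sw)|\asymp\omega(i/s).
\end{equation}

The form of weight $-2$ behind the $-1$ eigenfunction in~\cite{Vi} is
\[\psi=\frac{\theta_4^{12}\,(5\theta_2^8+5\theta_2^4\theta_4^4+2\theta_4^8)}{2\eta^{24}}=q^{-1}+144+O(q^{1/2}).\]
It is $2$-periodic and positive on the imaginary axis. Put $\psi_T(\tau)=\psi(\tau+1)$ and $\psi_S(\tau)=\tau^2\psi(S\tau)$. The substitutions $T$ and $S$ send the pair $(\theta_2^4,\theta_4^4)$ to $(-\theta_2^4,\theta_3^4)$ and to $-\tau^2(\theta_4^4,\theta_2^4)$, and this gives
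\begin{equation}\label{eq:psi}
\psi=\psi_T+\psi_S,\qquad \tau^2\psi_T(S\tau)=-\psi_T(\tau),\qquad \psi_S=O(q^{1/2}).
\end{equation}

\subsection{Asymptotic notation}
The number $d$ is fixed, and $c$ lies in a small neighborhood of $4$, so that in particular $1/3\le\kappa\le2/3$. The constants implied by $\ll$ and $\asymp$ may depend on $d$ and on any indicated subscripts, but never on $c$ or on the spectrum.

\section{The extremal partition function}\label{sec:family}
The solution space of \eqref{eq:mms} is stable under $\Gamma$ (see~\cite{MMS}), so $\chi_j(S\tau)=\sum_k s_{jk}\chi_k(\tau)$. The matrix $(s_{jk})$ is an involution. It is real because the $\chi_j$ are real on the imaginary axis, and it depends continuously on $c$. At $c=4$ we have
\[\chi_0=\frac{\theta_3^4+\theta_4^4}{2\eta^4},\qquad \chi_1=\frac{\theta_2^4}{16\eta^4},\qquad
(s_{jk})=\begin{pmatrix}1/2&12\\1/16&-1/2\end{pmatrix}.\]
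Hence for $c$ near $4$ we have $s_{11}=-s_{00}$ and $s_{00}^2+s_{01}s_{10}=1$, with $s_{00},s_{01},s_{10}>0$. These relations show that $Z_c$ is invariant when $\nu(c)=s_{01}/s_{10}$.

The following fact is needed only for the sharpness in Theorem~\ref{thm:gap}.

\begin{proposition}\label{prop:positive}
For $c$ sufficiently close to $4$, the function $Z_c$ comes from a Virasoro spectrum whose least scalar dimension is $(c+2)/6$.
\end{proposition}
\begin{proof}
Let $\xi=(c-1)/24$ and $f_j=\eta\chi_j=\sum_{n\ge0}a_j(n)q^{n+j\kappa-\xi}$. In view of \eqref{eq:vir}, it is enough to show that all $a_j(n)$ are positive and that $a_0(1)>1$. At $c=4$ this is clear from the formulas above, and $a_0(1)=27$. Each coefficient is continuous in $c$, so it remains to treat large $n$ uniformly in $c$. We use the circle method.

The function $(\Im\tau)^{1/2}(|f_0|^2+\nu(c)|f_1|^2)$ is $\Gamma$-invariant. Therefore $f_j(x+it)\ll(Y/t)^{1/4}e^{2\pi\xi Y}$, where $Y=\max_\gamma\Im\gamma(x+it)$. If $t\le|x|\le1/2$, then $Y\le1/(2t)$, and so $f_j(x+it)\ll t^{-1/2}e^{\pi\xi/t}$. If $|x|\le t\le1/2$ and $\tau=x+it$, then $\Im S\tau\ge1$, and since $\kappa>\xi$ we have
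\[f_j(\tau)=(-i\tau)^{-1/2}\big(s_{j0}\,e(\xi/\tau)+O(1)\big).\]
Let $y=n+j\kappa-\xi$ and $t=\sqrt{\xi/y}$. Integrating $f_j(\tau)e(-y\tau)$ over $|x|\le1/2$, we obtain
\[a_j(n)=s_{j0}\,t^{1/2}\int_{-1}^1\exp\Big(\frac{2\pi\xi}{t}\Big(1-iv+\frac1{1-iv}\Big)\Big)\frac{dv}{\sqrt{1-iv}}+O(t^{-1/2}e^{3\pi\xi/t}).\]
By Laplace's method $a_j(n)\sim s_{j0}(2y)^{-1/2}e^{4\pi\xi/t}$ as $n\to\infty$, uniformly for $c$ near $4$.
\end{proof}

\section{Growth estimates}\label{sec:growth}
We call the nonnegative zeros of $p$ \emph{nodes}. They are simple and at least $1/3$ apart. If $a$ is a node, then one of the sine factors in \eqref{eq:p} is $\pm\sin\pi(h-a)$. From
\[\frac{\sin\pi(h-a)}{\pi(h-a)}=\int_{-1/2}^{1/2}e(x(h-a))\,dx\]
we therefore get representations
\begin{equation}\label{eq:k}
\frac{p(h)^2}{(h-a)^j}=\int_{-2}^2k_{a,j}(x)\,e(xh)\,dx,\qquad j=1,2,
\end{equation}
with $k_{a,j}\ll1$. For $a=0$ and $a=\kappa$ the kernels depend continuously on $\kappa$ in $L^1$. Let $I$ be the segment $[-2,2]+i/4$.

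\begin{lemma}\label{lem:nodes}
Let $m$ be a locally finite complex measure on $[0,\infty)$ with $\int e^{-\pi h/2}d|m|<\infty$, and let
\[B=\sup_{w\in I}\Big|\int e(hw)\,dm\Big|+\int p(h)^2e^{-\pi h/2}\,d|m|.\]
If $g\in C^2[0,\infty)$ and $|g(h)|,|g'(h)|,|g''(h)|\le e^{-\pi h}$, then $\int g\,dm\ll B$.
\end{lemma}
\begin{proof}
Partition $[0,\infty)$ into intervals $J_a$ according to the nearest node $a$. On $J_a$ we have $|p(h)|\asymp|h-a|$, so
\begin{equation}\label{eq:second}
\int_{J_a}(h-a)^2\,d|m|\ll Be^{\pi a/2}.
\end{equation}
Let $\varphi_j(h)=p(h)^2(h-a)^{-j}e^{-\pi(h-a)/2}$. By \eqref{eq:k} we have $\int\varphi_j\,dm\ll Be^{\pi a/2}$. The integral over the complement of $J_a$ obeys the same bound, because $|h-a|\ge1/6$ there. Hence so does the integral over $J_a$. On that interval
\[\varphi_1=p'(a)^2(h-a)+O((h-a)^2),\qquad \varphi_2=p'(a)^2+\varphi_2'(a)(h-a)+O((h-a)^2),\]
where $|p'(a)|=4\pi\sin\pi\kappa\asymp1$ and $\varphi_2'(a)\ll1$. Using \eqref{eq:second}, we find first that $\int_{J_a}(h-a)\,dm\ll Be^{\pi a/2}$, and then that $m(J_a)\ll Be^{\pi a/2}$. Taylor's formula for $g$ at $a$ now gives $\int_{J_a}g\,dm\ll Be^{-\pi a/2}$, and we sum over $a$.
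\end{proof}

Let $\mu$ be a spectrum of type $(c,d)$, and define
\begin{equation}\label{eq:F}
F=Z_\mu-\frac{Z_\mu(i,i)}{Z_c(i,i)}\,Z_c .
\end{equation}
Then $F$ is invariant and $F(i,i)=0$. We have $F=Z_m$ for a signed measure $m$ that agrees with $\mu$ wherever $p(h)\ne0$. Thus $p^2|m|=p^2\mu$, and
\[D(\tau,\sigma):=\big(F|(u-C)^2\big)(\tau,\sigma)=\omega(\tau)\omega(\sigma)\int p(h)^2e(h\tau+\hb\sigma)\,d\mu .\]
We have $|D|\le D^+$, where
\[D^+(\tau,\sigma)=|\omega(\tau)\omega(\sigma)|\int p(h)^2e^{-2\pi(h\Im\tau+\hb\Im\sigma)}\,d\mu ,\]
and $D=D^+$ when both arguments are purely imaginary.

Fix a rectangle $K=\{|\Re\tau|\le R,\ 1/R\le\Im\tau\le R\}$, with $R\ge8$ so large that $K$ contains $SI$ and $(\gamma^*)^{-1}I$ for all $\gamma\in\Sigma$. We measure the size of $F$ by
\[N=\max_{K\times K}|F|.\]
Since $D(it,it')$ is a linear combination of the values $F(k+it,it')$, $|k|\le2$, with bounded coefficients, we have $D^+\ll N$ on $K\times K$.

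Apply Lemma~\ref{lem:nodes} to the image of $\omega(\sigma)e(\hb\sigma)m$ under $(h,\hb)\mapsto h$, with $g$ a multiple of $e(h\tau)$. For $|\Re\tau|\le2$, $\Im\tau\ge1/2$ and every $\sigma\in\HH$ we obtain
\begin{equation}\label{eq:up}
F(\tau,\sigma)\ll|\tau|^2e^{\pi c\Im\tau/12}\Big(\sup_{w\in I}|F(w,\sigma)|+D^+(i/4,\sigma)\Big).
\end{equation}
The same estimate holds with the roles of the two variables exchanged.

\begin{proposition}\label{prop:cusp}
For $0<t\le1$ we have $|F(it,it)|+|(F|u)(it,it)|\ll Nt^{-4}e^{\pi c/(6t)}$.
\end{proposition}
\begin{proof}
Write $W(\tau)=|\tau|^2e^{\pi c\Im\tau/12}$, and let $\sigma\in\St$ and $w\in I$. Both $w$ and $Sw$ lie in $K$, and $F(w,S\sigma)=F(Sw,\sigma)$. Hence \eqref{eq:up} in the second variable gives
\[|F(w,\sigma)|+|F(w,S\sigma)|\ll NW(\sigma).\]
The points $k+i/4$ with $|k|\le2$ lie in $I$, so $D(i/4,is)+D(i/4,i/s)\ll NW(is)$ for $s\ge1$. By \eqref{eq:omega} this implies
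\[D^+(i/4,\sigma)+D^+(i/4,S\sigma)\ll NW(\sigma).\]
Now \eqref{eq:up} in the first variable yields
\[|F(\tau,\sigma)|+|F(\tau,S\sigma)|\ll NW(\tau)W(\sigma),\qquad\tau,\sigma\in\St.\]
Finally, invariance under $S$ and $U^{\pm1}$ shows that $F(it,it)=F(i/t,i/t)$ and that $F(\pm1+it,it)=F(\tau,S\tau)$ with $\tau=\mp1+i/t$.
\end{proof}

\section{The sum rule}\label{sec:sum}
Let $\Pi(\tau)=\prod_{n\ge1}(1-q^n)^{8-2d}$, and for $\Re r>1$ put
\[L(r)=\int_1^\infty\psi(it)\Pi(it)\,e^{-2\pi rt}\,dt,\qquad f(r)=4\sin^2(\pi r)L(r).\]
Since $\psi\Pi=q^{-1}+(136+2d)+O(q^{1/2})$, we can write
\begin{equation}\label{eq:L}
L(r)=\frac{e^{-2\pi(r-1)}}{2\pi(r-1)}+(136+2d)\frac{e^{-2\pi r}}{2\pi r}+L_0(r),
\end{equation}
where $L_0$ is holomorphic for $\Re r>-1/2$ and $L_0(r)\ll e^{-2\pi\Re r}$ for $\Re r\ge-1/4$. In particular $f$ is holomorphic for $\Re r>-1/2$. As $\psi(it)\Pi(it)\gg e^{2\pi t}$ for $t\ge1$, we also have
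\begin{equation}\label{eq:Llow}
L(r)\gg\frac{e^{-2\pi r}}{r-1},\qquad r>1 .
\end{equation}
The contour in the next proof is the one from~\cite{Vi}.

\begin{lemma}\label{lem:sum}
Let $G=Z_m$ be a linear combination of $Z_c$ and the partition function of a spectrum of type $(c,d')$, for any $d'$. Then
\begin{equation}\label{eq:sum}
\int_0^1\psi(it)\eta^8(it)\,(G|u^2)(it,it)\,dt+\int_Xf(\Delta+\tfrac12-\kappa)\,dm=0 .
\end{equation}
\end{lemma}
\begin{proof}
The function $\Theta(\tau)=\eta^8(\tau)G(\tau,\tau)$ satisfies $\Theta(S\tau)=\tau^4\Theta(\tau)$. We first check that $\Theta(w)$ and $\Theta(\pm1+Sw)$ are $O(e^{\Im w})$ on $\St$, with constants depending on $G$. For a spectrum $\mu$, positivity and \eqref{eq:omega} bound $Z_\mu(\tau,\tau)$ at $\tau=\pm1+Sw$ by a multiple of
\[Z_\mu(i/s,i/s)=Z_\mu(is,is)=O(e^{\pi cs/6}).\]
The same bound holds for $Z_c$, since $\chi_j(\pm1+Sw)$ is a combination of $\chi_0(w)$ and $\chi_1(w)$. Thus $\Theta(\pm1+Sw)=O(s^4e^{\pi(c-4)s/6})$. The bound for $\Theta(w)$ is immediate.

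By \eqref{eq:psi}, the substitution $S$ changes the sign of $\psi_T\Theta\,d\tau$ and takes $\psi\Theta\,d\tau$ to $\psi_S\Theta\,d\tau$. Therefore
\[\int_{-1}^i\psi_T\Theta\,d\tau+\int_1^i\psi_T\Theta\,d\tau-2\int_0^i\psi\Theta\,d\tau-2\int_i^{i\infty}\psi_S\Theta\,d\tau=0 .\]
The bounds above justify convergence, and they allow us to take the first two paths vertically up to $\pm1+i$ and then horizontally. Since $G(\tau\pm2,\tau)=G(\tau\pm1,\tau\pm1)$, we have
\[2\Theta(\tau)-\Theta(\tau+1)-\Theta(\tau-1)=\eta^8(\tau)(G|u^2)(\tau,\tau).\]
So after multiplication by $i$, the three vertical segments below height $1$ give the first term of \eqref{eq:sum}. What remains is
\[J(\Theta)=i\int_{-1+i}^i\psi_T\Theta\,d\tau+i\int_{1+i}^i\psi_T\Theta\,d\tau-2i\int_i^{i\infty}\psi_S\Theta\,d\tau .\]
For $r>1$, moving the horizontal paths to $i\infty$ and using $\psi=\psi_T+\psi_S$ gives $J(q^r\Pi)=f(r)$. By analytic continuation this holds for $r>-1/2$. Since $\Theta=\Pi\int q^{\Delta+1/2-\kappa}dm$, the lemma follows.
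\end{proof}

We return to the function $F=Z_m$ in \eqref{eq:F}. Parametrize the points of spin $\ell$ by $y=\min(h,\hb)$, so that $\Delta=2y+|\ell|$, and let $m_\ell$ and $\mu_\ell$ be the restrictions of $m$ and $\mu$ to them. Put
\begin{equation}\label{eq:spin}
F_\ell(\tau)=\int_{-1/2}^{1/2}\frac{F(\tau/2+v,\tau/2-v)}{\omega(\tau/2+v)\,\omega(\tau/2-v)}\,e(-\ell v)\,dv=e(|\ell|\tau/2)\int e(y\tau)\,dm_\ell(y).
\end{equation}
For $a\in\{0,\kappa\}$ we define, using \eqref{eq:k},
\begin{equation}\label{eq:Lambda}
\Lambda_a(F)=\int_{-2}^2k_{a,1}(x)F_0(x+3i)\,dx=\int\frac{p(y)^2e^{-6\pi y}}{y-a}\,dm_0(y).
\end{equation}

\begin{proposition}\label{prop:small}
Suppose that $\mu$ gives no mass to the scalars with $0<\Delta<2\kappa$. Then $|\Lambda_0(F)|+|\Lambda_\kappa(F)|\ll|c-4|N$, and $D^+\ll_Q|c-4|N$ on every compact set $Q\subset\HH\times\HH$.
\end{proposition}
\begin{proof}
We compare both terms of \eqref{eq:sum}, for $G=F$, with nonnegative quantities. We have $F|u^2=D+2C\,F|u-C^2F$, and $\psi(it)\eta^8(it)\ll t^{-2}e^{-5\pi/(3t)}$ for $t\le1$. Since $c/6<5/3$, Proposition~\ref{prop:cusp} shows that replacing $F|u^2$ by $D$ changes the first term by $\ll|c-4|N$.

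For the second term, put
\[g_0(y)=p(y)^2L(y/\kappa),\qquad g_\ell(y)=p(y)^2L(2y+|\ell|)\quad(\ell\ne0).\]
On $y\ge0$ the poles of these $L$-factors are simple and lie at nodes. Hence $g_\ell$ is smooth and vanishes at every node. Consider
\[G_\ell(y,\kappa)=f(2y+|\ell|+\tfrac12-\kappa)-g_\ell(y).\]
By \eqref{eq:L}, this function is holomorphic and $\ll e^{-2\pi|\ell|-\pi\Re y}$ for complex $y$ within $1/20$ of $[0,\infty)$ and complex $\kappa$ within $1/20$ of $1/2$. It vanishes identically at $\kappa=1/2$, where $p(y)=2\sin2\pi y$. By Cauchy's estimates, $G_\ell$ and its first two $y$-derivatives are $\ll|c-4|e^{-2\pi|\ell|-\pi y}$ for $y\ge0$.

By \eqref{eq:spin} and the bound $D(i/8,i/8)\ll N$, Lemma~\ref{lem:nodes} applies to $m_\ell$ with $B\ll Ne^{\pi|\ell|/4}$. Thus $\sum_\ell|\int G_\ell\,dm_\ell|\ll|c-4|N$. Moreover $\int g_\ell\,dm_\ell=\int g_\ell\,d\mu_\ell$, because $m$ and $\mu$ differ only at nodes. We conclude that
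\begin{equation}\label{eq:key}
\int_0^1\psi(it)\eta^8(it)D(it,it)\,dt+\sum_{\ell\in\ZZ}\int g_\ell\,d\mu_\ell\ll|c-4|N .
\end{equation}

Every term on the left is nonnegative. Indeed, $L>0$ on $(1,\infty)$, we have $2y+|\ell|\ge1$ for $\ell\ne0$, and by hypothesis $\mu_0$ is carried by $\{0\}\cup[\kappa,\infty)$. The function $\int p(h)^2e^{-2\pi t\Delta}d\mu$ decreases in $t$, so the first term of \eqref{eq:key} shows that it is $\ll_t|c-4|N$ for every $t>0$. This proves the bound for $D^+$. The last integrand in \eqref{eq:Lambda} vanishes at all nodes, so \eqref{eq:Llow} gives
\[0\le\Lambda_0(F)\le\Lambda_\kappa(F)\ll\int g_0\,d\mu_0\ll|c-4|N.\qedhere\]
\end{proof}

\section{The linearized problem}\label{sec:linear}
In this section $c=4$, so that $\kappa=1/2$ and $C=0$. We use the independent variables $z=\lambda(\tau)$ and $\zb=\lambda(\sigma)$, and we put $x=z\zb$ and $y=(1-z)(1-\zb)$. Define three holomorphic functions on $\HH\times\HH$, with all branches real on the imaginary axes:
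\begin{align*}
\Phi_1&=1+x+y,\\
\Phi_2&=(2x-y-1)\log x+(2y-x-1)\log y,\\
\Phi_3&=(z-\zb)\Big(2\operatorname{Li}_2(z)-2\operatorname{Li}_2(\zb)+\log x\,\log\frac{1-z}{1-\zb}\Big).
\end{align*}
Let $\Omega=(\lambda(1-\lambda))^{1/3}=16^{1/3}\eta^4/\theta_3^4$. It satisfies
\begin{equation}\label{eq:Omega}
\Omega(S\tau)=\Omega(\tau),\qquad \Omega(\tau\pm1)=e(\pm\tfrac16)\,\Omega(\tau)/(1-z).
\end{equation}

\begin{proposition}\label{prop:linear}
Let $F$ be a holomorphic invariant function with $F|u^2=0$. Suppose that for each fixed $\sigma\in\HH$ both $F(\tau,\sigma)$ and $F(\sigma,\tau)$ are $O(|\tau|^2e^{\pi\Im\tau/3})$ for $\tau\in\St$. Then $\Phi=\Omega(\tau)\Omega(\sigma)F$ is a linear combination of $\Phi_1$, $\Phi_2$ and $\Phi_3$.
\end{proposition}
\begin{proof}
By \eqref{eq:Omega}, invariance of $F$ means that $\Phi$ is fixed by the operators
\[\mathsf S\Phi=\Phi(S\tau,S\sigma),\qquad \mathsf T\Phi=y\,\Phi(\tau+1,\sigma-1),\]
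and $F|u^2=0$ means that $\Phi|(T^2-1)^2=0$. Let $\mathcal P$ be the space of polynomials of degree at most one in each of $z$ and $\zb$. It has the basis $1,x,y,z-\zb$. The operator $\mathsf S$ fixes $1$ and exchanges $x$ with $y$, the operator $\mathsf T$ fixes $x$ and exchanges $1$ with $y$, and both change the sign of $z-\zb$.

Each $\Phi_j$ satisfies all the hypotheses, and only its invariance requires comment. It suffices to check this on the totally real surface $\sigma=-\bar\tau$, where $\zb$ is the complex conjugate of $z$. For $\Phi_1$ and $\Phi_2$ this is a direct substitution. The last factor of $\Phi_3$ is $4i$ times the Bloch--Wigner dilogarithm, which changes sign under $z\mapsto1-z$ and under $z\mapsto z/(z-1)$; see~\cite{Za}.

The covering $\lambda\colon\HH\to\CC\smallsetminus\{0,1\}$ has deck group $\Gamma(2)=\langle T^2,U^2\rangle$. Let $V$ be the span of the functions $\Phi|\gamma$ with $\gamma\in\Gamma(2)$, and let $a=T^2-1$ and $b=U^2-1$. For every $\gamma\in\Gamma$ the ratio $\Omega(\gamma\tau)/\Omega(\tau)$ is a rational function of $z$. Hence \eqref{eq:move} gives $\Phi|\gamma(T^2-1)^2=0$. The elements $U^2$ and $T^2U^2$ are conjugate in $\Gamma$ to $T^{\pm2}$. Thus on $V$ we have $a^2=b^2=0$ and $(1+a)(1+b)+(1-b)(1-a)=2$, that is,
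\[ab=-ba .\]
In particular, any product of three factors $a$ or $b$ vanishes on $V$. If $a'$ and $b'$ are the same operators in the second variable, then invariance gives $\Phi|a'=\Phi|a$ and $\Phi|b'=\Phi|b$. Operators in different variables commute.

Next, an element of $V$ that is killed by $a,b,a',b'$ belongs to $\mathcal P$. Indeed, for fixed $\sigma$ it is a holomorphic function of $z\in\CC\smallsetminus\{0,1\}$. By \eqref{eq:move} the growth hypothesis applies at every cusp, and $e^{\pi\Im\tau}$ corresponds to $1/|z|$, $1/|1-z|$ and $|z|$ at the three punctures. Since $|\Omega|=|z(1-z)|^{1/3}$, the function grows at most like the square of a logarithm at $0$ and $1$, and it is $O(|z|\log^2|z|)$ at infinity. So it has degree at most one in $z$, and likewise in $\zb$.

It follows that $\Phi|ab\in\mathcal P$. Conjugation by $S$ exchanges $a$ and $b$. Conjugation by $T$ fixes $a$, and it takes $b$ to $-a-b+ab$, because $T^{-1}U^2T=T^{-2}U^{-2}$. Hence both $\mathsf S$ and $\mathsf T$ change the sign of $\Phi|ab$, which must therefore be a multiple of $z-\zb$. From
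\[\Phi_3|a=2\pi i\,(z-\zb)\log\frac{1-z}{1-\zb}\]
we see that $\Phi_3|ab\ne0$. After subtracting a multiple of $\Phi_3$, we may assume that $\Phi|ab=0$.

Now $\Phi|a$ lies in $\mathcal P$ and is fixed by $\mathsf T$. Thus
\[\Phi|a=\alpha x+\beta(1+y),\qquad \Phi|b=\mathsf S(\Phi|a)=\alpha y+\beta(1+x).\]
The relation $\mathsf T(\Phi|b)=-\Phi|a-\Phi|b$ gives $\alpha=-2\beta$. So $\Phi|a$ is a multiple of $\Phi_2|a=2\pi i(2x-y-1)$, and after a second subtraction we may assume that $\Phi|a=\Phi|b=0$. Then $\Phi$ is an element of $\mathcal P$ fixed by $\mathsf S$ and $\mathsf T$, and hence a multiple of $\Phi_1$.
\end{proof}

The first expressions in \eqref{eq:spin} and \eqref{eq:Lambda} define $F_0$ and $\Lambda_a(F)$ for any holomorphic $F$.

\begin{corollary}\label{cor:zero}
If $F$ is as in Proposition~\ref{prop:linear} and $\Lambda_0(F)=\Lambda_{1/2}(F)=F(i,i)=0$, then $F=0$.
\end{corollary}
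\begin{proof}
Write $\Phi=\sum_j\alpha_j\Phi_j$. The function $\log x-\pi i(\tau+\sigma)$ is a power series in $e(\tau/2)$ and $e(\sigma/2)$, and $\Omega\omega$ is a power series in $q^{1/2}$ with nonzero constant term. Only terms of integer spin occur in $F$, so
\[F_0(\tau)=\sum_{n\ge0}(A_n+B_n\tau)\,e(n\tau/2).\]
The function $p(h)^2e^{-6\pi h}/(h-a)$ has a simple zero at $a$ and double zeros at the other nodes. Hence $\Lambda_0(F)$ and $\Lambda_{1/2}(F)$ are nonzero multiples of $B_0$ and $B_1$. The coefficient of $\log x$ in $\Phi$ is
\[\alpha_2(2x-y-1)+\alpha_3(z-\zb)\log\frac{1-z}{1-\zb}.\]
Its constant term is $-2\alpha_2$, so $B_0=0$ forces $\alpha_2=0$. Its expansion then begins with $-\alpha_3(z-\zb)^2$, which contains the scalar term $2\alpha_3z\zb$. So $B_1=0$ forces $\alpha_3=0$. Finally, $F(i,i)=0$ gives $\alpha_1=0$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

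\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a sequence of counterexamples with $c\to4$; we omit the index. Define $F$ by \eqref{eq:F}. Both $Z_\mu$ and $Z_c$ have mass $1$ at the origin, so they are not proportional, and hence $N>0$. We claim that the functions $F/N$ are locally uniformly bounded on $\HH\times\HH$.

Fix $H>1$ and let $\tau,\sigma$ range over $\mathcal D_H=\{|\Re w|\le2,\ 1/2\le\Im w\le H\}$. By Proposition~\ref{prop:small}, all values of $D^+$ that occur below are $\ll_{H,\gamma}N$. First let $\gamma\in\Sigma$. For $w\in I$ we have $F(\gamma\tau,w)=F(\tau,(\gamma^*)^{-1}w)$, and this is $\ll_HN$ by \eqref{eq:up} and the choice of $K$. Applying \eqref{eq:up} in the second variable, we get $F(\gamma\tau,\sigma)\ll_HN$.

For arbitrary $\gamma\in\Gamma$, Lemma~\ref{lem:algebra} gives an identity
\[\gamma=\sum_{\gamma'\in\Sigma}P_{\gamma'}(C)\,\gamma'+\sum_jQ_j(C)\,\alpha_j(u-C)^2\beta_j,\]
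with finitely many polynomials $P_{\gamma'},Q_j$ and elements $\alpha_j,\beta_j\in\Gamma$, all depending only on $\gamma$. By \eqref{eq:move},
\[\big(F|\alpha_j(u-C)^2\beta_j\big)(\tau,\sigma)=D\big(\beta_j\tau,(\alpha_j^*)^{-1}\sigma\big).\]
Therefore $F(\gamma\tau,\sigma)\ll_{H,\gamma}N$. By invariance, $F/N$ is bounded on every set $\gamma_1\mathcal D_H\times\gamma_2\mathcal D_H$. The interiors of these sets cover $\HH\times\HH$, and the claim follows.

By Montel's theorem, a subsequence of $F/N$ converges locally uniformly to a holomorphic invariant function $F_\infty$. It satisfies $\max_{K\times K}|F_\infty|=1$ and $F_\infty(i,i)=0$. Since $C\to0$, and since $\omega$ and the kernels $k_{a,1}$ depend continuously on $c$, Proposition~\ref{prop:small} gives
\[F_\infty|u^2=0,\qquad \Lambda_0(F_\infty)=\Lambda_{1/2}(F_\infty)=0 .\]
Passing to the limit in \eqref{eq:up}, in either variable, gives the growth hypothesis of Proposition~\ref{prop:linear}. By Corollary~\ref{cor:zero} we have $F_\infty=0$, a contradiction.
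\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The formula for $\Delta_0(c)$ follows from Theorem~\ref{thm:main} with $d=0$ and from Proposition~\ref{prop:positive}. Points of nonzero spin have $\Delta\ge1$, so for $c\le4$ the formula for $\Delta_1(c)$ follows too.

Now fix $s>1$, and suppose that along a sequence $c=4+12\eps$, $\eps\downarrow0$, there are Virasoro spectra $\rho$ supported on $\Delta\ge1+s\eps$. We must show that $s\le48/31$. Take $d=1$ and let
\[\tilde f(r)=f(r)+4\sin^2(\pi r)\int_0^1\psi(it)\Pi(it)\,e^{-2\pi rt}\,dt .\]
On $[1,\infty)$ this function is nonnegative and vanishes exactly at the integers. By \eqref{eq:L} we have $\tilde f(0)=0$, $\tilde f'(0)=2\pi\cdot138$, $\tilde f'(1)=2\pi$ and $\tilde f'(2)=0$. Lemma~\ref{lem:sum}, applied to the measure \eqref{eq:vir}, says that $\int\tilde f(\Delta-\eps)\,d\mu=0$. Hence
\begin{equation}\label{eq:kink}
\int\tilde f(\Delta-\eps)\,d\rho=2\pi\cdot136\,\eps+O(\eps^2).
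\end{equation}

Let $\mu'\ge\rho$ be the corresponding spectrum of type $(c,0)$. Differentiating \eqref{eq:S} along the diagonal at $\tau=i$ gives $\int(\Delta-c/12)e^{-2\pi\Delta}d\mu'=0$. Away from the origin $\mu'$ is carried by $\Delta\ge1$, so $\int e^{-2\pi\Delta}d\mu'\ll1$. By \eqref{eq:S} again, $\int e^{-t\Delta}d\mu'\ll_t1$ for all $t>0$. Along a subsequence, the distribution of $\Delta$ under $\rho$ therefore converges together with its Laplace transform. By \eqref{eq:kink} the limit is carried by the positive integers.

The limit of $\eta^8(\tau)Z_\mu(\tau,\tau)$ is thus a modular form of weight $4$ for $\Gamma$ with constant term $1$, namely $E_4$. Since $E_4/\Pi=1+246q+\cdots$, we find from \eqref{eq:vir} that $\rho(\{\Delta\le3/2\})\to248$. The left side of \eqref{eq:kink} is consequently at least $(248+o(1))\cdot2\pi(s-1)\eps$. This gives $248(s-1)\le136$, or $s\le48/31$.
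\end{proof}

\section{Four-point functions}\label{sec:four}
Let $\phi$ be a Hermitian scalar Virasoro primary of dimension $\Delta_\phi$ in a compact unitary CFT of central charge $c_0$. Rychkov and Vichi~\cite{RyV} bounded numerically the dimension of the first scalar in the product $\phi\times\phi$. For $1/8\le\Delta_\phi\le1/2$ the numerical bound appears to follow the line $(8\Delta_\phi+2)/3$, which passes through the unitary minimal models; see~\cite{LRvR} and~\cite{Be}.

We use the following result of Maldacena, Simmons-Duffin and Zhiboedov~\cite{MSZ}. With $z=\lambda(\tau)$ and $\zb=\lambda(\sigma)$, the normalized four-point function of $\phi$ has an expansion
\begin{equation}\label{eq:pillow}
\begin{split}
\mathcal G(z,\zb)&=A(\tau)A(\sigma)\sum_{H,\bar H\ge0}a_{H,\bar H}\,e\Big(\frac{H\tau+\bar H\sigma}{2}\Big),\\
A&=\theta_3^{c_0/2-8\Delta_\phi}\,(\lambda(1-\lambda))^{c_0/24-\Delta_\phi}\,(16q^{1/2})^{-c_0/24},
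\end{split}
\end{equation}
which converges on $\HH\times\HH$ and has $a_{H,\bar H}\ge0$ and $a_{0,0}=1$. Each Virasoro primary in $\phi\times\phi$ has even spin, and it contributes at its own weights and at their shifts by nonnegative even integers. These facts and the crossing equation $\mathcal G(z,\zb)=\mathcal G(1-z,1-\zb)$ are the only properties of the CFT that we need.

\begin{theorem}\label{thm:four}
For every $c_{\max}\ge1$ there exists $\delta>0$ such that, whenever $c_0\le c_{\max}$ and $|\Delta_\phi-1/2|<\delta$, the product $\phi\times\phi$ contains a scalar Virasoro primary of dimension
\[0<\Delta\le\frac{8\Delta_\phi+2}{3}.\]
If the least such dimension equals the bound, then $\mathcal G$ is determined by $\Delta_\phi$. The bound is attained by the unitary minimal model $\mathcal M(n,n+1)$ for every sufficiently large $n$.
\end{theorem}
\begin{proof}
By \eqref{eq:eta}, the function $(\lambda(1-\lambda))^{\Delta_\phi/3}A$ is a constant multiple of the function $\omega$ with $c=8\Delta_\phi$ and $d=8\Delta_\phi-c_0/2$. The factor $(\lambda(1-\lambda))^{\Delta_\phi/3}$ is invariant under $S$, so the crossing equation becomes \eqref{eq:S}. Thus the masses $a_{H,\bar H}$ at the points $(H/2,\bar H/2)$ form a spectrum of type $(c,d)$.

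We rewrite it as a spectrum of type $(c,-c_{\max}/2)$ and apply Theorem~\ref{thm:main}. Either \eqref{eq:pillow} has a scalar term with $0<H+\bar H<(8\Delta_\phi+2)/3$, or $\mathcal G$ is given by $Z_c$ and has a scalar term at the bound. A scalar term with $H+\bar H<4$ cannot arise from a nonzero even shift, so it belongs to a primary.

The model $\mathcal M(n,n+1)$ has $c_0<1$ and the fusion rule $\phi_{1,2}\times\phi_{1,2}=1+\phi_{1,3}$. The dimensions of these two fields are
\[\Delta_{1,2}=\frac12-\frac{3}{2(n+1)},\qquad \Delta_{1,3}=\frac{2(n-1)}{n+1}=\frac{8\Delta_{1,2}+2}{3},\]
and $\Delta_{1,2}\to1/2$ as $n\to\infty$.
\end{proof}

\section{Open questions and concluding remarks}

\subsection*{The full interval.}
The compactness argument does not give a value for $\delta$. In particular, we cannot say that Theorem~\ref{thm:main} covers $c=14/5$ or $c=2$, where $Z_c$ is the partition function of the level one WZW model for $G_2$ or $SU(3)$. Nor can we say that Theorem~\ref{thm:four} covers the Ising model.
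\begin{question}
Does the conclusion of Theorem~\ref{thm:main} hold for $d=0$ and all $1\le c\le4$?
\end{question}
We have nowhere assumed that the multiplicities are integers. Near $c=1$ that assumption is known to give much stronger bounds~\cite{BLLT}.

\subsection*{Global conformal blocks.}
Theorem~\ref{thm:four} uses Virasoro symmetry, through the fact that \eqref{eq:pillow} converges on all of $\HH\times\HH$. The numerical bound of~\cite{RyV} assumes only a positive expansion in global conformal blocks, which converges on a smaller domain. Our proof does not show that the minimal models are extremal under this weaker assumption.

\subsection*{The slope to the right of the kink.}
The numerical value reported in~\cite{CLWY} for the right derivative of $\Delta_1$ at $c=4$ is $1/8$, slightly below our bound $4/31$. The factor $(z-\zb)^2$ in the proof of Corollary~\ref{cor:zero} shows that, to first order, the solution $\Phi_3$ moves the scalars and the currents of dimension one in opposite directions. We do not know whether it extends to a family of nonnegative spectra, nor whether the slope $4/31$ is attained.

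\end{document}
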